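\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ep}{\mathbb{E}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\Jst}{J_{\rm st}}
\DeclareMathOperator{\var}{Var}

\title{Second differences and Johnson's bound on Fisher information in the Central Limit Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Johnson proved that the standardized Fisher information of a sum of $n$ independent and identically distributed random variables decays at rate $O(1/n)$, given a spectral gap associated with two summands. We give a short proof with the same constant, which needs neither an eigenfunction expansion nor the Efron--Stein decomposition. It rests on writing the second differences of one sequence of variances as squared norms. The argument dispenses with Johnson's diagonalizability assumption, and also gives his strengthened form of monotonicity.
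\end{abstract}

\section{Introduction}

Let $Y_1, Y_2, \ldots$ be independent copies of a real random variable $Y$ which has a density, mean $0$ and variance $\sigma^2 < \infty$. Put $S_n = Y_1 + \ldots + Y_n$ and $U_n = S_n/\sqrt{n}$. We measure the distance of $U_n$ from the Gaussian as follows.

\begin{definition} \label{def:fisher}
Let $X$ be centred, with finite variance and a locally absolutely continuous density $p$. Its score function is $\varrho_X = p'/p$, its Fisher information is $J(X) = \ep \varrho_X(X)^2$, and its standardized Fisher information is the scale-invariant quantity
$$ \Jst(X) := (\var X)\, \ep \left( \varrho_X(X) + \frac{X}{\var X} \right)^2 = (\var X) J(X) - 1. $$
If $X$ has no such density, we set $J(X) = \Jst(X) = \infty$.
\end{definition}

Artstein, Ball, Barthe and Naor \cite{abbn1} proved that $\Jst(U_n)$ is non-increasing, and Courtade \cite{courtade} observed that this follows from the maximal correlation identity of Dembo, Kagan and Shepp \cite{dks}. Johnson \cite{johnson} obtained a rate by looking at the next eigenvalue in the maximal correlation problem. For two summands this eigenvalue determines a constant $\Theta \geq 0$, called $\Theta^{(2)}$ in \cite{johnson} and recalled in Definition \ref{def:theta} below. Our purpose is to give a simpler proof of his main result \cite[Theorem 1.2]{johnson}:

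\begin{theorem}[Johnson] \label{thm:main}
For every $n \geq 1$,
\begin{equation} \label{eq:main}
\Jst(U_n) \leq \frac{\Jst(Y)}{1 + (n-1)\Theta}.
\end{equation}
\end{theorem}

Rates of order $1/n$ had earlier been obtained under a Poincar\'{e} inequality in \cite{abbn2} and by Johnson and Barron \cite{jb}, whose method was recently extended to $\re^d$ by Deng, Wang and Xu \cite{dwx}. When $J(Y) < \infty$, a Poincar\'{e} inequality implies $\Theta > 0$ \cite[Lemma 3.6]{johnson}. Bobkov, Chistyakov and G\"{o}tze \cite{bcg} used Edgeworth expansions to obtain the same asymptotic order under a fourth moment condition.

The only previous proof of \eqref{eq:main} that we know is the original one. It assumes that a conditional expectation operator associated with $(Y_1,S_n)$ is diagonalizable, and expands the score in its eigenfunctions. This gives a bound in terms of a gap $\Theta^{(n)}$ which depends on $n$ \cite[Proposition 4.1]{johnson}. The gaps for different $n$ are then related by comparing two Efron--Stein expansions term by term \cite[Lemma 5.1 and Proposition 5.2]{johnson}.

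We avoid both kinds of expansion, together with the gaps $\Theta^{(n)}$ for $n>2$ and the Dembo--Kagan--Shepp identity. Instead we follow one sequence of numbers: the variance $v_k$ of the conditional expectation of the standardized score of $S_n$, given $k$ summands. The definition of $\Theta$ says that the initial second difference of this sequence is at least $2\Theta v_1$. The later second differences are no smaller, because projections do not increase norms. Hence $v_k$ grows at least quadratically, and Cauchy--Schwarz gives \eqref{eq:main}.

The tools are classical, and our contribution is to show that they suffice. The projection property of scores is due to Stam \cite{stam} and Blachman \cite{blachman}. Conditioning the score on successive summands, telescoping, and the final use of Cauchy--Schwarz all come from \cite{jb}, where the increments are estimated using derivatives and the Poincar\'{e} inequality. Sign conditions on the differences of sequences such as $(v_k)$ go back to Hoeffding \cite[Section 5]{hoeffding}; see also \cite{efronstein,vitale}. Our Lemma \ref{lem:diff} is one such condition, and its proof is close to the conditional Jensen arguments of Bousquet and Houdr\'{e} \cite{bh} and Deslandes and Houdr\'{e} \cite{dh}. None of these results is assumed below.

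Section \ref{sec:defs} defines $\Theta$, and Section \ref{sec:score} records the standard facts about scores. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. In Section \ref{sec:mono} we obtain strengthened monotonicity from the same inequalities, and Section \ref{sec:future} lists two questions.

\section{Conditional expectation definitions} \label{sec:defs}

For square-integrable random variables we write $\langle V,W\rangle = \ep VW$ and $\|V\|^2 = \ep V^2$.

\begin{definition} \label{def:theta}
Let $\Theta$ be the largest constant such that
\begin{equation} \label{eq:gap}
\| g(S_2) \|^2 \geq 2(1+\Theta)\, \big\| \ep[ g(S_2) \mid Y_1 ] \big\|^2
\end{equation}
for all square-integrable $g(S_2)$ orthogonal to $1$ and $S_2$.
\end{definition}

This is the variational formula for $\Theta^{(2)}$ in \cite[Definition 2.4]{johnson}. For completeness, we check that $0 \leq \Theta < \infty$ and that it matches the eigenvalue formula also given there.

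\begin{remark} \label{rem:theta}
The adjoint operators $Cf(s) = \ep[f(Y_1) \mid S_2 = s]$ and $C^*g(y) = \ep g(y+Y_2)$ both preserve affine functions, so both preserve orthogonality to affine functions. On these orthogonal complements they have a common squared norm $\lambda$, and $\Theta = 1/(2\lambda) - 1$.
\begin{enumerate}
\item We have $\lambda \leq 1/2$, since for centred $g(S_2)$,
$$ \|g(S_2)\|^2 - 2\|C^*g(Y_1)\|^2 = \|g(S_2) - C^*g(Y_1) - C^*g(Y_2)\|^2 \geq 0. $$
\item We have $\lambda > 0$, since $C^*$ sends $e^{its}$ to $(\ep e^{itY}) e^{ity}$, which for small $t \neq 0$ is not affine on any set of positive Lebesgue measure.
\item On affine functions $C^*C$ has eigenvalues $1$ and $1/2$. If $C^*C$ is diagonalizable with its eigenvalues listed in decreasing order, as in \cite{johnson}, then the next one is $\lambda$.
\end{enumerate}
\end{remark}

\section{Behaviour of the score on convolution} \label{sec:score}

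When $J(S_n) < \infty$, define the standardized score
\begin{equation} \label{eq:F}
F_n := \varrho_{S_n}(S_n) + \frac{S_n}{n\sigma^2}, \qquad \mbox{so that} \qquad \Jst(U_n) = n \sigma^2 \|F_n\|^2.
\end{equation}
The following facts are standard \cite{blachman,stam}, and are also the starting point of \cite{johnson}.

\begin{lemma} \label{lem:score}
If $J(S_m) < \infty$ and $n \geq m$, then $J(S_n) < \infty$ and $F_n = \ep[F_m \mid S_n]$. Further, $F_n$ is orthogonal to $1, Y_1, \ldots, Y_n$.
\end{lemma}

\begin{proof}
Let $p$ be the density of $S_m$ and put $T = S_n - S_m$. Since $p' = 0$ almost everywhere on $\{p=0\}$, Cauchy--Schwarz shows that $p'$ is integrable. By Fubini's theorem, the density $q(s) = \ep p(s-T)$ of $S_n$ is absolutely continuous with $q'(s) = \ep p'(s-T)$. So for bounded measurable $\phi$,
$$ \ep \left[ \varrho_{S_n}(S_n) \phi(S_n) \right] = \int \phi(s)\, \ep p'(s-T)\, ds = \ep \left[ \varrho_{S_m}(S_m) \phi(S_n) \right]. $$
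By symmetry $\ep[S_m/m \mid S_n] = S_n/n$. Hence $F_n = \ep[F_m \mid S_n]$, and $J(S_n) < \infty$.

The functions $q(s)$ and $sq(s)$ are integrable and, by Cauchy--Schwarz again, have integrable derivatives. Those derivatives therefore integrate to zero, which says that $\ep F_n = \ep S_n F_n = 0$. By symmetry, $\ep Y_i F_n = \ep S_n F_n / n = 0$.
\end{proof}

\section{Second differences and the rate of convergence} \label{sec:proof}

\begin{lemma} \label{lem:diff}
Let $H$ be a square-integrable symmetric function of $Y_1, \ldots, Y_n$, and put
$$ v_k = \big\| \ep[H \mid Y_1, \ldots, Y_k] \big\|^2, \qquad 0 \leq k \leq n. $$
Then the second differences $c_k = v_k - 2v_{k-1} + v_{k-2}$ satisfy $c_2 \leq c_3 \leq \ldots \leq c_n$.
\end{lemma}

\begin{proof}
Let $E_i$ denote integration over $Y_i$ with the other variables fixed. The $E_i$ are commuting orthogonal projections, so any product $P$ of factors $E_i$ and $I - E_i$ satisfies $\|PH\|^2 = \langle H, PH \rangle$. By symmetry, this number equals $v_j$ when $P$ is a product of $n-j$ distinct $E_i$. Multiplying out the two brackets gives, for $2 \leq k \leq n$,
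\begin{equation} \label{eq:square}
\big\| E_{k+1} \cdots E_n (I-E_1)(I-E_2) H \big\|^2 = v_k - 2v_{k-1} + v_{k-2}.
\end{equation}
Lowering $k$ by one applies a further projection on the left, which cannot increase the norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $J(Y) < \infty$ and $n \geq 2$. Take $H = F_n$ in Lemma \ref{lem:diff}, so that $v_0 = 0$ and $v_n = \|F_n\|^2$.

Since $F_n$ is a function of $S_n$, the variable $\ep[F_n \mid Y_1,Y_2]$ is a function of $S_2$. By Lemma \ref{lem:score} it is orthogonal to $1$ and $S_2$, so \eqref{eq:gap} gives $v_2 \geq 2(1+\Theta)v_1$. Thus
\begin{equation} \label{eq:chain}
2\Theta v_1 \leq c_2 \leq c_3 \leq \ldots \leq c_n.
\end{equation}
Hence $v_k - v_{k-1} \geq (1 + 2(k-1)\Theta) v_1$ for $1 \leq k \leq n$, and summing over $k$,
\begin{equation} \label{eq:growth}
v_n \geq n \big( 1 + (n-1)\Theta \big) v_1.
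\end{equation}
On the other hand $F_n = \ep[F_1 \mid S_n]$, so $v_n = \langle F_n, F_1 \rangle = \langle \ep[F_n \mid Y_1], F_1 \rangle$. By Cauchy--Schwarz and \eqref{eq:growth},
$$ v_n^2 \leq v_1 \|F_1\|^2 \leq \frac{v_n \|F_1\|^2}{n (1 + (n-1)\Theta)}. $$
If $v_n = 0$ there is nothing to prove. Otherwise, multiplying by $n\sigma^2/v_n$ and using \eqref{eq:F} gives \eqref{eq:main}.
\end{proof}

\begin{remark}
For centred $H$, summing the inequalities $c_k \geq c_2$ twice gives $v_n \geq n v_1 + \binom{n}{2}(v_2 - 2v_1)$. This is the case $\ell = 2$ of \cite[Lemma 5.1]{johnson}, so the single identity \eqref{eq:square} replaces the Efron--Stein expansions used there.
\end{remark}

\section{Strengthened monotonicity} \label{sec:mono}

Johnson also proved the following refinement \cite[Theorem 6.3]{johnson}, using a second eigenfunction expansion and a two-parameter family of gaps $\Theta^{(n,m)}$. It too follows from \eqref{eq:chain}.

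\begin{theorem}[Johnson] \label{thm:mono}
The sequence $\big(1 + (n-1)\Theta\big) \Jst(U_n)$ is non-increasing.
\end{theorem}

\begin{proof}
Suppose that two sequences satisfy $a_i b_j \leq a_j b_i$ for all $i<j$. Then their partial sums $A_k$ and $B_k$ have the same property, because
$$ A_i B_j - A_j B_i = \sum_{r \leq i < s \leq j} (a_r b_s - a_s b_r) \leq 0. $$

Fix $m < n$. We may assume that $J(S_m) < \infty$, and again take $H = F_n$. The proof of \eqref{eq:chain} needed only $J(S_n) < \infty$, so it still applies. Since $\Theta \geq 0$, it shows that
$$ a = (v_1, c_2, \ldots, c_n) \qquad \mbox{and} \qquad b = (1, 2\Theta, \ldots, 2\Theta) $$
have the property above. Taking partial sums twice turns these sequences into $v_k$ and $w_k := k(1 + (k-1)\Theta)$, and so $v_m w_n \leq v_n w_m$.

As before, Lemma \ref{lem:score} gives $v_n = \langle \ep[F_n \mid Y_1, \ldots, Y_m], F_m \rangle$. By Cauchy--Schwarz,
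$$ w_n v_n^2 \leq w_n v_m \|F_m\|^2 \leq w_m v_n \|F_m\|^2. $$
Therefore $w_n \|F_n\|^2 \leq w_m \|F_m\|^2$, which is the claim by \eqref{eq:F}.
\end{proof}

\section{Future work} \label{sec:future}

The proof suggests two questions.
\begin{enumerate}
\item We apply \eqref{eq:gap} only to the functions $\ep[F_n \mid Y_1,Y_2]$. Positivity of $\Theta$ forces $Y$ to have moments of all orders \cite[Proposition 3.5]{johnson}. Can a gap for these particular functions, uniform in $n$, be proved under weaker moment conditions?
\item For independent summands with different laws the $E_i$ still commute, but $\ep[Y_i \mid S_n]$ need not be linear, so the standardized scores need not project onto one another. Can the resulting error be controlled well enough to give an analogue of \eqref{eq:main}?
\end{enumerate}

\end{document}
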